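\documentclass[11pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\ex}{\mathrm{ex}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}

\title{Induced copies of degenerate graphs in locally sparse graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Gamma$ be an $n$-vertex graph in which any two sets of at least $t$ vertices have edge density at most $1-c$. Fox, Nenadov, and Pham showed that, for certain bipartite graphs $H$, every subgraph of $\Gamma$ with $Ct^{1/d}n^{2-1/d}$ edges contains, up to a constant factor, as many induced copies of $H$ as a random graph of the same density. Their graphs $H$ have a part in which all but at most $d$ vertices have degree at most $d$. We prove the same statement for a much larger family of $d$-degenerate graphs, which may have many vertices of large degree in both parts. The family includes trees, balanced blow-ups of trees, and square grids. It follows that $Ct^{1/(d+2)}n^{2-1/(d+2)}$ edges force an induced copy of any graph arranged in layers so that each vertex has at most $d$ neighbors in the preceding layer. Here $d+2$ cannot be replaced by anything smaller than $d$.

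When $\Gamma$ is a dense random graph we can treat every bipartite $H$: if $\ex(n,H)=O(n^{2-\beta})$, then $n^{2-\beta/(2-\beta)+o(1)}$ edges force an induced copy. Hence the largest induced-$H$-free subgraph of a dense random graph has $n^{2-\Theta(1/d)}$ edges, where $d$ is the degeneracy of $H$.
\end{abstract}

\section{Introduction}

Write $\ex(n,H)$ for the largest number of edges in an $n$-vertex graph with no copy of $H$. For bipartite $H$, this function is governed by the \emph{degeneracy} of $H$, the least $d$ such that the vertices can be ordered with each having at most $d$ earlier neighbors. For $d\ge2$ we have
\begin{equation}\label{eq:aks}
\Omega(n^{2-2/d})\le \ex(n,H)\le O(n^{2-1/(4d)}),
\end{equation}
by the deletion method and a theorem of Alon, Krivelevich, and Sudakov \cite{AKSu}. Erd\H{o}s conjectured the upper bound $O(n^{2-1/d})$. This holds for several families \cite{AKSu,BJST,GJN,JL,WY}, but was recently shown to fail in general \cite{OAI}.

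We study the induced version of this problem. A graph $\Gamma$ is \emph{$(c,t)$-sparse} if $e(A,B)\le(1-c)|A||B|$ whenever $A,B\subseteq V(\Gamma)$ have size at least $t$, where $e(A,B)$ is the number of adjacent pairs in $A\times B$. Examples are $K_{t,t}$-free graphs (with $c=1/t^2$), dense random graphs (with $t=O(\log n)$), and Paley graphs (with $t=O(\sqrt n)$). Let $\ex(\Gamma,\cP_H)$ be the largest number of edges in a subgraph of $\Gamma$ with no induced copy of $H$. Motivated by a question of Alon, Krivelevich, and Samotij \cite{AKSa}, Fox, Nenadov, and Pham \cite{FNP} proved the following. They call a bipartite graph with parts $A$ and $B$ \emph{$d$-bounded} if between $1$ and $d$ vertices of $A$ are complete to $B$ and the rest of $A$ has degrees at most $d$.

\begin{theorem}[\cite{FNP}]\label{thm:fnp}
For every $d$-bounded graph $H$ and $c>0$ there are $C,\alpha>0$ with the following property. If $\Gamma$ is $(c,t)$-sparse with $n$ vertices, and $G\subseteq\Gamma$ has $qn^2/2\ge Ct^{1/d}n^{2-1/d}$ edges, then at least $\alpha q^{e(H)}n^{v(H)}$ copies of $H$ in $G$ are induced in $\Gamma$.
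\end{theorem}

By a separate argument, they showed that $Ctn$ edges force an induced copy of a given tree. Later work treats even cycles in $(c,t)$-sparse graphs \cite{DGLLS,DGMPS}, and theta graphs and prisms in $K_{t,t}$-free graphs \cite{DGLL}. For a general bipartite graph of degeneracy $d$, Sheffield \cite{Sh} proved the bound $O_t(n^{2-1/(20d^4)})$ in $K_{t,t}$-free graphs and asked for a linear dependence on $d$, as in \eqref{eq:aks}. In our setting his question reads as follows.

\begin{problem}\label{prob}
Is there an absolute constant $K$ such that $\ex(\Gamma,\cP_H)=O_{c,H}(t^{1/(Kd)}n^{2-1/(Kd)})$ for every bipartite $H$ of degeneracy $d$ and every $(c,t)$-sparse $\Gamma$ with $n$ vertices?
\end{problem}

We extend Theorem \ref{thm:fnp}, with no loss in the threshold or the count, to a family of $d$-degenerate graphs of arbitrary depth. We also prove the bound in Problem \ref{prob} for all $H$ when $\Gamma$ is random. We do not settle the problem in full.

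A \emph{spine} of a connected graph $H$ consists of a tree $T\subseteq H$ with root $\rho$ and a partition of $V(H)$ into classes $V_i$, $i\in V(T)$, with $i\in V_i$. Writing $i^-$ for the parent of $i$, we require the following.
\begin{enumerate}[(S1)]
\item Every edge of $H$ joins $V_i$ to $V_{i^-}$ for some $i\ne\rho$.
\item Each $i\in V(T)\setminus\{\rho\}$ is complete to $V_{i^-}$.
\item For $i\ne\rho$, each $y\in V_i$ is adjacent to $i^-$. When $i^-=\rho$, we only require $y$ to have some neighbor in $V_\rho$.
\end{enumerate}
For $y\in V_i\setminus\{i\}$, let $w(y)$ be the number of children of $i$ plus the number of neighbors of $y$ in $V_{i^-}$ (the latter is zero if $i=\rho$). A graph is \emph{$d$-spined} if each of its components has a spine with $w(y)\le d$ for all $y\notin V(T)$. Listing $T$ first, and the other vertices by depth, shows that such a graph is $d$-degenerate. The following is our first main result.

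\begin{theorem}\label{thm:main}
For every $d\ge1$, every $d$-spined graph $H$, and every $c>0$ there are $C,\alpha>0$ with the following property. If $\Gamma$ is $(c,t)$-sparse with $n$ vertices, and $G\subseteq\Gamma$ has $qn^2/2\ge Ct^{1/d}n^{2-1/d}$ edges, then at least $\alpha q^{e(H)}n^{v(H)}$ copies of $H$ in $G$ are induced in $\Gamma$.
\end{theorem}

This contains both results of \cite{FNP} quoted above. For a $d$-bounded graph, let $T$ be the star joining some $\rho\in B$ to the chosen complete vertices of $A$, set $V_\rho=B$, and put the other non-isolated vertices of $A$ in the class of one leaf. A tree is its own spine, so it is $1$-spined, and we obtain the theorem on trees together with a count of the copies.

We say that $H$ is \emph{$d$-layered} if $V(H)$ has a partition $L_1,\dots,L_k$ such that all edges join consecutive layers and each vertex of $L_j$ has at most $d$ neighbors in $L_{j-1}$. There is no restriction on $k$ or on the number of neighbors in $L_{j+1}$. Examples are graphs with degrees at most $d$ in one part, the $d$-dimensional grid, and any Cartesian product of $d$ trees. If we add a path $s_1\cdots s_k$ (with $k\ge2$) and join $s_j$ to $L_{j-1}\cup L_{j+1}$, we get a $(d+2)$-spined graph in which $H$ is induced. This gives the following.

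\begin{corollary}\label{cor:layered}
For every $d$-layered graph $H$ and $c>0$ there is $C$ such that, if $\Gamma$ is $(c,t)$-sparse with $n$ vertices, then every $G\subseteq\Gamma$ with at least $Ct^{1/(d+2)}n^{2-1/(d+2)}$ edges contains a copy of $H$ which is induced in $\Gamma$.
\end{corollary}

To prove Theorem \ref{thm:main}, we embed $T$ by a branching random walk and then embed each $y\in V_i$ as a conditionally independent copy of $i$. Both devices come from the entropy approach to Sidorenko's conjecture \cite{CKLL,LS,Sz}. The difficulty is to keep $y$ nonadjacent to vertices embedded long before it, as these influence the neighbors of $y$ in ways we do not control. We get around this by conditioning on all classes above $V_{i^-}$ when we copy $i$, so that $y$ inherits its nonadjacencies from $i$. It turns out that this extra conditioning costs nothing.

\subsection{Optimality of Theorem \ref{thm:main}}

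Let $d\ge2$ and suppose $H$ contains $K_{d,r}$ with $r$ large in terms of $d$. By \cite[Theorems 1.5 and 1.6]{FNP}, we have $\ex(\Gamma,\cP_H)=\Omega(t^{1/d}n^{2-1/d})$ both for dense random graphs, with $t=\log n$, and for Paley graphs of square order, with $t=\sqrt n$. For $d$-spined $H$ of this kind, Theorem \ref{thm:main} therefore determines $\ex(\Gamma,\cP_H)$ up to a constant factor in both cases. A random graph of density $q$ shows that the count has the right order as well. Since $K_{d,r}$ is $d$-layered, the number $d+2$ in Corollary \ref{cor:layered} is within $2$ of best possible.

Theorem \ref{thm:main} cannot hold for all $d$-degenerate bipartite graphs. Indeed, an $H$-free graph is $K_{h,h}$-free for $h=v(H)$, so this would contradict \cite{OAI}.

\subsection{Grids and blow-ups of trees}

The method applies to a second family. Let $F$ be a tree with at least one edge, or $K_{d,d}$. Start with one copy of $F$ and call it \emph{live}. In a \emph{flip}, we choose a live copy and a vertex $v$ of degree at most $d$ in it, and add a new vertex $y$ joined exactly to the neighbors of $v$ in that copy. The copy with $y$ in place of $v$ then also becomes live. A \emph{$d$-flip graph} is any graph obtained by a sequence of flips. For trees $F$, this operation is modeled on the star-flips that Wang and Yang \cite{WY} used for ordinary Tur\'an numbers.

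\begin{theorem}\label{thm:flip}
The conclusion of Theorem \ref{thm:main} holds for every $d$-flip graph $H$.
\end{theorem}

The square grid is a $2$-flip graph: start with the path formed by the first row and first column, and repeatedly flip a corner $(a,b)$ to $(a+1,b+1)$. The blow-up of a tree with parts of size $d$ is a $d$-flip graph: to attach a new part to a part $X$, take a live $K_{d,d}$ with side $X$ and flip the vertices of its other side one by one. We thus get induced counting versions of the bounds for these graphs in \cite{BJST} and \cite{GJN}.

\subsection{Random host graphs}

Alon, Krivelevich, and Samotij \cite{AKSa} asked whether $\ex(G(n,p),\cP_H)\le n^{2-\varepsilon}$ for fixed $p$ and bipartite $H$. This was confirmed in \cite{CLMZ,FNP}. Our second main result shows that, for every $H$, the best $\varepsilon$ is within a factor of two of its value in the ordinary Tur\'an problem.

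\begin{theorem}\label{thm:random}
Let $H$ be a bipartite graph with $\ex(n,H)=O(n^{2-\beta})$, where $0<\beta<1$, and let $\sigma=\beta/(2-\beta)$. For every fixed $0<p<1$ there is $C$ such that $\Gamma=G(n,p)$ has the following property with high probability. Every $G\subseteq\Gamma$ with at least $C(\log n)^\sigma n^{2-\sigma}$ edges contains a copy of $H$ which is induced in $\Gamma$.
\end{theorem}

Intersecting $\Gamma$ with a randomly placed extremal graph gives $\ex(\Gamma,\cP_H)=\Omega(\ex(n,H))$. Together with \eqref{eq:aks}, this answers Problem \ref{prob} for random graphs.

\begin{corollary}\label{cor:random}
If $H$ is bipartite with degeneracy $d\ge2$ and $0<p<1$ is fixed, then with high probability
$$
\Omega(n^{2-2/d})\le\ex(G(n,p),\cP_H)\le O\big((\log n)^{1/(8d-1)}n^{2-1/(8d-1)}\big).
$$
\end{corollary}

\subsection{Forbidding large complete bipartite subgraphs}

For fixed $H$, our proofs of Theorems \ref{thm:main} and \ref{thm:flip} give a constant $C$ polynomial in $1/c$. So if $H$ is $d$-spined or a $d$-flip graph, a $K_{t,t}$-free graph with no induced $H$ has at most $t^{O_H(1)}n^{2-1/d}$ edges. If $H$ is $d$-layered, it has at most $t^{O_H(1)}n^{2-1/(d+2)}$ edges. Hunter, Milojevi\'c, Sudakov, and Tomon \cite{HMST} proved the first bound, with a better power of $t$, when one part of $H$ has degrees at most $d$.

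\medskip
\textbf{Organization.} Section \ref{sec:induced} gives a criterion for a random homomorphism to be an induced copy. Theorems \ref{thm:main}, \ref{thm:flip}, and \ref{thm:random} are proved in Sections \ref{sec:spine}, \ref{sec:flip}, and \ref{sec:random}. Section \ref{sec:conc} contains some remarks.

\textbf{Notation.} We assume, as we may, that $t$ is a positive integer and $c\le1$. We identify a tree with its vertex set, and write $S-v$ for $S\setminus\{v\}$. For $u\in V(\Gamma)$, let $\overline N(u)$ be the set of vertices other than $u$ that are not adjacent to $u$ in $\Gamma$. For a random map $\phi$ on $V(H)$, let $\phi_S$ be its restriction to $S$. We write $\mu(S\mid D)$ for the conditional probability mass function of $\phi_S$ given $\phi_D$, \emph{evaluated at the outcome $\phi$}. Thus $\mu(S\mid D)$ is a positive random variable. Put $\mu(S)=\mu(S\mid\emptyset)$. Logarithms are natural.

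\section{From random homomorphisms to induced copies}\label{sec:induced}

Sparseness is used only through the following variant of \cite[Lemma 4.1]{FNP}.

\begin{lemma}\label{lem:sparse}
Let $\Gamma$ be $(c,t)$-sparse, and let $\nu$ be a measure on $V(\Gamma)$ with all atoms at most $\theta>0$ and total mass $M\ge2t\theta/c$. Then fewer than $t$ vertices $u$ have $\nu(\overline N(u))<cM/2$.
\end{lemma}
\begin{proof}
Suppose $X$ is a set of $t$ such vertices. Each $u\in X$ has $\nu(N_\Gamma(u))>M-cM/2-\theta\ge(1-c)M$. The distribution $\nu/M$ has atoms at most $1/t$, so it is a convex combination of uniform distributions on $t$-sets. One of these sets $Y$ has $e(X,Y)>(1-c)t^2$, a contradiction.
\end{proof}

Let $\phi$ be a random homomorphism from $H$ to $G\subseteq\Gamma$. A vertex $x$ is \emph{$\eta$-spread over} $D\subseteq V(H)$ if
$$\Pr[\mu(x\mid D)>\eta/t]\le\eta.$$
In this case, any set of at most $t$ vertices determined by $\phi_D$ contains $\phi(x)$ with probability at most $2\eta$. A set is \emph{$\eta$-spread over} $D$ if it has an ordering $x_1,\dots,x_m$ in which each $x_j$ is $\eta$-spread over $D\cup\{x_1,\dots,x_{j-1}\}$.

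We call $\phi$ \emph{$\eta$-admissible} if $V(H)$ has an ordering with the following property. For each vertex $y$, with $P$ the set of earlier vertices, there is a set $D$ with $N_H(y)\cap P\subseteq D\subseteq P$ such that
\begin{enumerate}[({A}1)]
\item $\phi(y)$ is independent of $\phi_P$ given $\phi_D$;
\item the vertex $y$ and the set $P\setminus D$ are each $\eta$-spread over $D$;
\item either $D\subseteq N_H(y)$, or some $y^*\in P\setminus D$ has the same neighbors in $D$ as $y$, and $(\phi(y^*),\phi_D)$ has the same distribution as $(\phi(y),\phi_D)$.
\end{enumerate}
The ordering of $P\setminus D$ in (A2) need not agree with the ordering of $V(H)$.

\begin{lemma}\label{lem:induced}
For all $h$ and $c>0$ there are $\gamma,\eta>0$ such that the following holds. If $H$ has $h$ vertices, $\Gamma$ is $(c,t)$-sparse, and $\phi$ is $\eta$-admissible, then with probability at least $\gamma$ the map $\phi$ is an embedding of $H$ which is induced in $\Gamma$.
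\end{lemma}
\begin{proof}
Set $\gamma_0=1$, $\gamma_{k+1}=(c/2)^h\gamma_k^2/8$, $\gamma=\gamma_h$, and $\eta=(c/2)^h\gamma/(8h)$. Let $\cE_k$ be the event that every nonadjacent pair among the first $k$ vertices is mapped to two distinct vertices that are nonadjacent in $\Gamma$. We show by induction that $\Pr[\cE_k]\ge\gamma_k$.

Let $y$ be the $(k+1)$-st vertex, and let $P,D,y^*$ be as above, with $y^*=y$ if $D\subseteq N_H(y)$. Let $\kappa$ be the conditional distribution of $\phi(y)$ given $\phi_D$, which is also that of $\phi(y^*)$. The set
$$
W_0=\{u:\kappa(u)\le\eta/t\}\cap\bigcap_{x\in D\setminus N_H(y)}\overline N(\phi(x))
$$
is determined by $\phi_D$. On $\cE_k$ we have $\phi(y^*)\in W_0$ unless $\kappa(\phi(y^*))>\eta/t$, and the latter has probability at most $\eta$. Also, the probability that both $\phi(y^*)\in W_0$ and $\kappa(W_0)<\gamma_k/4$ is at most $\gamma_k/4$. Hence
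$$
\Pr[\cE_k\text{ and }\kappa(W_0)\ge\gamma_k/4]\ge3\gamma_k/4-\eta.
$$

Order $P\setminus D$ as $x_1,\dots,x_m$ according to (A2), and put $W_j=W_{j-1}\cap\overline N(\phi(x_j))$. Suppose that $\kappa(W_{j-1})\ge(c/2)^{j-1}\gamma_k/4$, which is at least $2\eta/c$. Apply Lemma \ref{lem:sparse} to the restriction of $\kappa$ to $W_{j-1}$, with $\theta=\eta/t$. It gives $\kappa(W_j)\ge(c/2)\kappa(W_{j-1})$ unless $\phi(x_j)$ lies in a set of fewer than $t$ vertices determined by the images of $D\cup\{x_1,\dots,x_{j-1}\}$. Each step therefore fails with probability at most $2\eta$.

Since $(2m+1)\eta\le\gamma_k/4$, with probability at least $\gamma_k/2$ the event $\cE_k$ holds and $\kappa(W_m)\ge(c/2)^h\gamma_k/4$. This event is determined by $\phi_P$. By (A1), $\phi(y)\in W_m$ has conditional probability $\kappa(W_m)$ given $\phi_P$, and together with $\cE_k$ it implies $\cE_{k+1}$. Thus $\Pr[\cE_{k+1}]\ge\gamma_{k+1}$.
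\end{proof}

\section{Counting $d$-spined graphs}\label{sec:spine}

In this section and the next, $G$ is a spanning subgraph of $\Gamma$ with $qn^2/2\ge Ct^{1/d}n^{2-1/d}$ edges, and $\gamma,\eta$ are given by Lemma \ref{lem:induced}. Let $\pi(u)=\deg_G(u)/(qn^2)$ and $\delta_v=\deg_G(\phi(v))$.

For positive random variables, write $X\preceq Y$ if there is $k$ depending only on $H$ such that $\Pr[X>\lambda^kY]\le k/\lambda$ for all $\lambda\ge1$. This relation depends only on the distribution of $X/Y$. It is transitive, it is preserved under products of boundedly many factors, and it holds if $\E[X/Y]\le1$. The last fact gives two estimates. First,
\begin{equation}\label{eq:deg}
1/\delta_v\preceq1/(qn)\quad\text{if $\phi(v)$ has distribution $\pi$.}
\end{equation}
Second, if $Q$ is a probability distribution on $V(G)^S$ determined by $\phi_D$, with $Q(\phi_S)>0$ almost surely, then
\begin{equation}\label{eq:compare}
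1/\mu(S\mid D)\preceq1/Q(\phi_S).
\end{equation}
In particular $1/\mu(S\mid D)\preceq n^{|S|}$. Finally, $q^dn\ge(2C)^dt$. So once $C$ exceeds a suitable polynomial in $1/\eta$,
\begin{equation}\label{eq:spread}
\mu(x\mid D)\preceq1/(q^dn)\quad\text{implies that $x$ is $\eta$-spread over $D$.}
\end{equation}

Our goal is to construct an $\eta$-admissible $\phi$ with
\begin{equation}\label{eq:count}
\mu(V(H))\preceq q^{-e(H)}n^{-v(H)}.
\end{equation}
This suffices. Indeed, by Lemma \ref{lem:induced} there is then a constant $K$ such that, with probability at least $\gamma/2$, the outcome is an induced embedding whose probability is at most $Kq^{-e(H)}n^{-v(H)}$. Hence there are at least $\frac{\gamma}{2K}q^{e(H)}n^{v(H)}$ induced embeddings.

\medskip\noindent\textbf{Embedding the spine.} Let $H$ be connected with at least one edge, and fix a spine. Sample $\phi(\rho)$ from $\pi$. For the other $i\in T$, in order of depth, let $\phi(i)$ be a uniform neighbor of $\phi(i^-)$ in $G$. Every $\phi(i)$ has distribution $\pi$, so
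\begin{equation}\label{eq:tree}
\mu(T)=\frac1{qn^2}\prod_{i\in T}\delta_i^{\,1-\deg_T(i)}\preceq q^{-e(T)}n^{-v(T)}.
\end{equation}
The formula shows that the distribution of $\phi_T$ does not depend on the choice of root. If $i$ has neighbors $k_1,\dots,k_r$ in $T$, then rooting at $k_1$ and using \eqref{eq:deg} and \eqref{eq:compare} gives
\begin{equation}\label{eq:star}
\mu(i\mid T-i)=\mu(i\mid k_1,\dots,k_r)=\frac{1}{\delta_{k_1}\delta_i^{\,r-1}\mu(k_2,\dots,k_r\mid k_1)}\preceq\frac1{q^rn}.
\end{equation}

\noindent\textbf{Embedding the other vertices.} Let $T_k$ be the set of vertices of $T$ of depth at most $k$. For $y\in V_\rho-\rho$, put $D_y=T_1-\rho$. For $y\in V_i-i$, where $i$ has depth $k\ge1$, put
$$
D_y=\big(T_{k+1}\setminus\{i,i^-\}\big)\cup\big(N_H(y)\cap V_{i^-}\big)\cup U_i,
$$
where $U_i$ is the union of the classes of all strict ancestors of $i^-$. We process the vertices outside $T$ in order of the depth of their class. For $y\in V_i-i$, we sample $\phi(y)$, using fresh randomness, from the conditional distribution of $\phi(i)$ given $\phi_{D_y}$.

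Then $(\phi(y),\phi_{D_y})$ and $(\phi(i),\phi_{D_y})$ have the same distribution, and in particular $\phi(y)$ has distribution $\pi$. The earlier neighbors of $y$ are the children of $i$ and the neighbors of $y$ in $V_{i^-}$. There are $w(y)$ of them, and by (S1) and (S2) they are exactly the neighbors of $i$ in $D_y$. It follows by induction that $\phi$ is a homomorphism: an edge from $y$ to a child of $i$ is inherited from an edge of $T$, and an edge from $y$ to $V_{i^-}$ is inherited from an edge between $i$ and $V_{i^-}$ that has already been embedded.

Call $S\subseteq V(H)$ \emph{closed} if $S\cap T$ is a subtree containing $\rho$ and $D_y\subseteq S$ for all $y\in S\setminus T$. Summing out the other vertices in reverse order gives
\begin{equation}\label{eq:closed}
\mu(S)=\mu(S\cap T)\prod_{y\in S\setminus T}\mu(y\mid D_y)\quad\text{for closed $S$.}
\end{equation}
Note also that, by the first equality in \eqref{eq:star}, the images of all vertices of $V_\rho$, including $\rho$, are independent and identically distributed given $\phi_{T-\rho}$.

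The next lemma is the key estimate. Although $D_y$ can be very large, only the neighbors of $y$ affect the bound.

\begin{lemma}\label{lem:key}
Every $y\notin T$ satisfies $\mu(y\mid D_y)\preceq1/(q^{w(y)}n)$.
\end{lemma}
\begin{proof}
Let $y\in V_i$. It suffices to bound $\mu(i\mid D_y)$, which has the same distribution. For $i=\rho$ this is \eqref{eq:star}, so let $i$ have depth $k\ge1$ and parent $j$. We may assume that $j\in N_H(y)$. Otherwise $j=\rho$ by (S3), and exchanging the roles of $\rho$ and a neighbor of $y$ in $V_\rho$ does not change the distribution of $\mu(i\mid D_y)$.

Let $A=(N_H(y)\cap V_j)-j$, let $B$ be the set of children of $i$, and let
$$E=\big(T_{k+1}\setminus(B\cup\{i\})\big)\cup U_i.$$
Then $D_y$ is the disjoint union of $A$, $B$, and $E$, and $w(y)=|A|+|B|+1$. The classes in $U_i$ have depth at most $k-2$, so $D_x\subseteq T_{k-1}\cup U_i$ for all $x\in U_i\setminus T$. Hence $E$ and $E\cup\{i\}$ are closed. By \eqref{eq:closed}, given $\phi_E$, the vertex $\phi(i)$ is a uniform neighbor of $\phi(j)$.

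Let $z\in A$. Then $i\in D_z$ and $D_z-i\subseteq E$. Let $\lambda_z$ be the conditional distribution of $\phi(j)$ given $\phi_{D_z-i}$; it is determined by $\phi_E$. Given $\phi(j)$ and $\phi_{D_z-i}$, the vertex $\phi(i)$ is still a uniform neighbor of $\phi(j)$, so Bayes' rule gives
$$
\mu(z\mid D_z)=\frac{\lambda_z(\phi(z))}{\delta_z\,\mu(i\mid D_z-i)}.
$$
The set $D_y\cup\{i\}$ is closed too. Applying \eqref{eq:closed} to it and to $E$, we obtain
$$
\mu(i\mid D_y)=\frac{\mu(\{i\}\cup A\cup B\mid E)}{\mu(A\cup B\mid E)}
=\frac{1}{\mu(A\cup B\mid E)}\cdot\frac1{\delta_j\,\delta_i^{|B|}}\prod_{z\in A}\frac{\lambda_z(\phi(z))}{\delta_z\,\mu(i\mid D_z-i)}.
$$
Now use \eqref{eq:compare} for $\mu(A\cup B\mid E)$, taking $Q$ to be the product of the distributions $\lambda_z$, $z\in A$, and the uniform distribution on $V(G)^B$. The factors $\lambda_z(\phi(z))$ cancel, and
$$
\mu(i\mid D_y)\preceq\frac1{\delta_j}\left(\frac n{\delta_i}\right)^{|B|}\prod_{z\in A}\frac1{\delta_z\,\mu(i\mid D_z-i)}\preceq\frac1{qn}\cdot q^{-|B|}\cdot q^{-|A|},
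$$
where the last step uses \eqref{eq:deg} and $1/\mu(i\mid D_z-i)\preceq n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
First let $H$ be connected with at least one edge, and let $\phi$ be as above. Since $\sum_{y\notin T}w(y)=e(H)-e(T)$, the bound \eqref{eq:count} follows from \eqref{eq:tree}, \eqref{eq:closed}, and Lemma \ref{lem:key}. We check admissibility for the order in which the vertices were sampled, using \eqref{eq:spread} throughout.

For $\rho$ take $D=\emptyset$, and note that $\mu(\rho)\le1/(qn)$. For any other $i\in T$ take $D=\{i^-\}$. Then (A1) and (A3) are clear. The earlier vertices form a subtree, which we re-root at $i^-$ and list by distance from $i^-$. Each listed vertex is then mapped to a uniform neighbor of the image of its new parent, as is $i$. So (A2) follows from \eqref{eq:deg}.

For $y\in V_i-i$ take $D=D_y$ and $y^*=i$. Then (A1) and (A3) hold by construction, and both $y$ and $i$ are $\eta$-spread over $D_y$ by Lemma \ref{lem:key}. List $P\setminus D_y$ starting with $i$. If $\rho\notin D_y\cup\{i\}$, list $\rho$ next. In that case $i^-=\rho$ and $y$ has a neighbor $z\in V_\rho-\rho$, so $\mu(\rho\mid D_y\cup\{i\})=\mu(\rho\mid D_z)\preceq1/(q^dn)$. The set $D_y\cup\{i,\rho\}$ is closed, and it stays closed as we add the rest of $P$ in the original order. By \eqref{eq:closed}, the conditional probability of each added vertex $x$ is $1/\delta_{x^-}$ if $x\in T$, and $\mu(x\mid D_x)$ otherwise. Both are $\preceq1/(q^dn)$, which proves (A2).

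For general $H$, embed the components independently, mapping isolated vertices uniformly, and concatenate the orders. Then \eqref{eq:count} holds by multiplication. By (A1) and (A2), each component is $\eta$-spread over $\emptyset$. By independence, we can therefore append all earlier components to the lists in (A2), and $\phi$ is $\eta$-admissible.
\end{proof}

\section{Flips}\label{sec:flip}

\begin{proof}[Proof of Theorem \ref{thm:flip}]
The initial graph $F$ is $d$-spined. For $K_{d,d}$, we take one side as $V_\rho$ and the other as the leaves of a star. Embed $F$ as in Section \ref{sec:spine}. Then every $v\in V(F)$ satisfies
\begin{equation}\label{eq:frame}
\mu(v\mid V(F)-v)\preceq1/(q^{\deg_F(v)}n).
\end{equation}
For a tree, and for the side $V_\rho$ of $K_{d,d}$, this follows from \eqref{eq:star}. For $v$ on the other side, add a twin $y$ of $v$ to the class of $v$ and apply Lemma \ref{lem:key}, noting that $D_y=V(F)-v$.

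When a flip replaces $v$ by $y$ in a live copy $F'$, put $D=V(F')-v$ and sample $\phi(y)$ afresh from the conditional distribution of $\phi(v)$ given $\phi_D$. By induction, all live copies are induced in $H$, and their images have the same distribution as that of $F$. So $\phi$ is a homomorphism, and \eqref{eq:count} follows from the same bound for $F$ and \eqref{eq:frame}. Conditions (A1) and (A3) hold with $y^*=v$, and $y$ and $v$ are $\eta$-spread over $D$.

It remains to list the earlier vertices outside $F'$. The live copies existing before this flip form a tree whose edges are the earlier flips, and the copies containing any given vertex form a subtree. The joint probability of the earlier vertices is
$$
\prod_{F_1}\mu(V(F_1))\Big/\prod_{F_1F_2}\mu(V(F_1)\cap V(F_2)),
$$
where the products run over the nodes and the edges of this tree. This expression does not depend on a root, so we may generate the same distribution starting from $F'$. Each step away from $F'$, into a copy $F_1$, reveals one new vertex $x$, with conditional probability $\mu(x\mid V(F_1)-x)$. As $x$ occupies a flipped position, it has degree at most $d$ in $F_1$. Now (A2) follows from \eqref{eq:frame} and \eqref{eq:spread}.
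\end{proof}

\section{Random host graphs}\label{sec:random}

To prove Theorem \ref{thm:random}, we find copies of $H$ in a small random sample of the vertices of $G$ and impose the nonedges one at a time. If we fix all but two sampled vertices, the pairs that can serve as a given nonedge are determined by few edges of $G$. This makes a union bound affordable. The use of a sample to get a short description is reminiscent of the argument of Katz and Trevisan \cite{KT} for locally decodable codes.

We need the following form of the Erd\H{o}s--Simonovits regularization lemma.

\begin{lemma}[{\cite[Lemma 4.2]{HMST}}]\label{lem:reg}
For every $a>0$ there is $K\ge1$ such that, for every $B>0$, any $n$-vertex graph with at least $Bn^{1+a}$ edges has a subgraph with $m\ge1$ vertices and at least $(B/4)m^{1+a}$ edges whose maximum degree is at most $K$ times its minimum degree.
\end{lemma}

Let $h=v(H)$. Consider a graph $G$ with $V(G)\subseteq V(\Gamma)$, a sequence of vertices $s\in V(G)^N$, and a sequence of labels $\ell\in V(H)^N$. A \emph{placement} is a map $f\colon V(H)\to[N]$ with $\ell_{f(v)}=v$ for all $v$, and $s_{f(u)}s_{f(v)}\in E(G)$ for all $uv\in E(H)$. Among the largest families of placements with pairwise disjoint images, let $\cM$ be the lexicographically first. For a set $R$ of nonedges of $H$, we say that $f$ \emph{respects} $R$ if $s_{f(u)}\in\overline N(s_{f(v)})$ for all $uv\in R$.

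Suppose that $\ell_k\ell_{k'}$ is a nonedge of $H$ outside $R$. Fix $s_j$ for all $j\ne k,k'$, and let $S$ be the set of these vertices. Let $W$ be the set of ordered pairs $(a,b)$ of distinct vertices of $V(G)\setminus S$ such that, when $s_k=a$ and $s_{k'}=b$, some placement in $\cM$ uses both $k$ and $k'$ and respects $R$.

\begin{lemma}\label{lem:union}
With high probability, $\Gamma=G(n,p)$ has the following property, for all integers $M\ge1$ and all choices above. If $N\le M$, $v(G)\le M$, and at most $M$ edges of $G$ meet $S$, then at least $\frac{1-p}2|W|-48M\log n$ pairs in $W$ are nonedges of $\Gamma$.
\end{lemma}
\begin{proof}
Since $\ell_k\ell_{k'}$ lies neither in $E(H)$ nor in $R$, the definition of $W$ only inspects pairs of vertices that meet $S$. Thus $W$ is determined by the edges of $\Gamma$ meeting $S$ together with the following data: $N$, $k$, $k'$, $R$, $\ell$, the fixed vertices $s_j$, the set $V(G)$, and the edges of $G$ meeting $S$. For large $n$, the number of choices of the data is at most
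$$M^3\cdot2^{h^2}\cdot h^M\cdot n^M\cdot n^M\cdot n^{2M}\le n^{5M}.$$

Fix the data and reveal the edges of $\Gamma$ meeting $S$, so that $W$ is fixed. The number $X$ of nonedges of $\Gamma$ in $W$ is a sum of independent variables in $[0,2]$, with mean $(1-p)|W|$. There is nothing to prove unless $\E X\ge96M\log n$. In that case the Chernoff bound gives $\Pr[X<\E X/2]\le e^{-\E X/16}\le n^{-6M}$. The total failure probability is at most $\sum_{M\ge1}n^{-M}=o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:random}]
Fix $\Gamma$ as in Lemma \ref{lem:union}, and $A\ge1$ such that $\ex(N,H)\le AN^{2-\beta}$ for all $N$. By Lemma \ref{lem:reg} with $a=1-\sigma$, we may replace $G$ by a subgraph with $m$ vertices, $qm^2/2$ edges, and maximum degree at most $Kqm$, where $q\ge(C/2)(\log n/m)^\sigma$. Put
$$N=\lceil(8A/q)^{1/\beta}\rceil\qquad\text{and}\qquad\xi=qN^2\log n/m.$$
Then $qN\ge8$ and $AN^{2-\beta}\le qN^2/8$. Moreover $qN^2=O(q^{-1/\sigma})$, so $\xi=O(C^{-1/\sigma})$ is as small as we like when $C$ is large. Choose $s\in V(G)^N$ and $\ell\in V(H)^N$ uniformly and independently.

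We first show that $\cM$ is large on average. Let $G_s$ be the graph on $[N]$ joining $j$ and $j'$ when $s_js_{j'}\in E(G)$. Then $\E e(G_s)\ge qN^2/4$, and the sum $\Sigma$ of the squared degrees of $G_s$ satisfies $\E\Sigma\le2N(KqN)^2$. Let $\nu$ be the size of a largest family of vertex-disjoint copies of $H$ in $G_s$. Deleting their $h\nu$ vertices leaves an $H$-free graph, so $e(G_s)\le qN^2/8+\sqrt{h\nu\Sigma}$. Taking expectations and using the Cauchy--Schwarz inequality gives $\E\nu\ge N/(128hK^2)$. Each of these copies receives the right labels with probability at least $h^{-h}$, so
\begin{equation}\label{eq:many}
\E|\cM|\ge N/(128h^{h+1}K^2).
\end{equation}

Let $Z_R$ be the number of placements in $\cM$ that respect $R$, so that $Z_\emptyset=|\cM|$. Let $uv\notin R$ be a nonedge of $H$. For distinct $k,k'$, let $W_{k,k'}$ be the set $W$ defined above if $(\ell_k,\ell_{k'})=(u,v)$, and the empty set otherwise. The expected number of indices whose vertex is repeated in $s$ is at most $N^2/m$. Since the placements in $\cM$ are disjoint,
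$$
\frac1{m^2}\sum_{k\ne k'}\E|W_{k,k'}|=\sum_{k\ne k'}\Pr[(s_k,s_{k'})\in W_{k,k'}]\ge\E Z_R-\frac{N^2}m.
$$
Each $(k,k')$ for which $(s_k,s_{k'})$ lies in $W_{k,k'}$ and is a nonedge of $\Gamma$ gives a different placement respecting $R\cup\{uv\}$. Lemma \ref{lem:union} applies with $M=\lceil KqNm\rceil$, and yields
$$
\E Z_{R\cup\{uv\}}\ge\frac{1-p}2\left(\E Z_R-\frac{N^2}m\right)-\frac{48N^2M\log n}{m^2}\ge\frac{1-p}2\,\E Z_R-97K\xi N.
$$
Starting from \eqref{eq:many}, apply this once for each nonedge of $H$. If $\xi$ is small enough in terms of $p$, $h$, and $K$, then $\E Z_R>0$ for the set $R$ of all nonedges. A placement respecting this set is a copy of $H$ in $G$ which is induced in $\Gamma$.
\end{proof}

\section{Concluding remarks}\label{sec:conc}

\textbf{All degenerate graphs.} Problem \ref{prob} remains open for general sparse host graphs. Lemma \ref{lem:key} relies on the spine vertex $i$ having no neighbors in the classes above $V_{i^-}$. If edges may skip layers, then $i$ must be complete to those classes too, and conditioning on them can determine $\phi(i)$. It would also be interesting to find the best value between $d$ and $d+2$ in Corollary \ref{cor:layered}.

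\medskip
\textbf{The exponent for random graphs.} The loss in Theorem \ref{thm:random} arises because \eqref{eq:many} supplies only about $N$ disjoint copies of $H$, while the sample spans about $qN^2$ edges.

\begin{problem}
Does Theorem \ref{thm:random} hold with $\sigma=\beta$?
\end{problem}

\textbf{Multicolor induced Ramsey numbers.} Let $r_{\mathrm{ind}}(H,r)$ be the least order of a graph in which every $r$-coloring of the edges has a monochromatic induced copy of $H$. As in \cite{FNP}, we can apply our results to the largest color class of $G(n,1/2)$. Theorems \ref{thm:main} and \ref{thm:flip} give $r_{\mathrm{ind}}(H,r)=O(r^d\log r)$ for $d$-spined and $d$-flip graphs. Theorem \ref{thm:random} gives $O(r^{8d-1}\log r)$ for every bipartite $H$ of degeneracy $d$. For $d\ge2$, covering a complete graph by random copies of an extremal $H$-free graph and using \eqref{eq:aks} gives the lower bound $r^{d/2-o(1)}$. Thus $r_{\mathrm{ind}}(H,r)=r^{\Theta(d)}$ as $r\to\infty$ for every bipartite graph $H$ of degeneracy $d\ge2$.

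\end{document}
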